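\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lev}{\mathcal{Z}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\nil}{\varnothing}

\begin{document}

\title[Points visited finitely many times]{Points visited finitely many times by L\'evy processes}
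\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All level sets of a one-dimensional L\'evy process are described simultaneously. The only assumption is a lower scaling condition of order greater than one for the real part of the L\'evy--Khintchine exponent $\Psi$. For $k \ge 2$, points visited exactly $k$ times exist if and only if $\int_1^\infty (\re \Psi(\xi))^k \xi^{-k-2} d\xi < \infty$. Almost surely, the closure of every level set consists of the support of the local time and a bounded number of isolated points. The best bound and the Hausdorff dimension of the exceptional levels are found. For $\alpha$-stable processes the criterion reads $\alpha < 1 + 1/k$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{sec:intro}

Consider a real-valued L\'evy process $X$, started at $0$, with L\'evy--Khintchine exponent
\[
 \Psi(\xi) = -\log \ex e^{i \xi X_1} = a \xi^2 - i b \xi + \int_{\R \setminus \{0\}} \bigl(1 - e^{i \xi z} + i \xi z \ind_{(-1,1)}(z)\bigr) \nu(dz) .
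\]
The \emph{level set} and the \emph{hitting time} of $x \in \R$ are
\[
 \lev_x = \{ t \ge 0 : X_t = x \}, \qquad \tau_x = \inf \lev_x ,
\]
and the elements of $\lev_x$ are called \emph{visits} to $x$. For the processes studied here, a fixed point, once hit, is immediately visited uncountably many times. Some random points behave differently: the maximum over $[0,1]$, for instance, is visited only once in that interval. In this article we determine how many visits such exceptional points can receive, and what the level sets look like when all levels are considered at once.

A fixed point is well understood. Kesten~\cite{k69} and Bretagnolle~\cite{br71} decided when it is hit. Juszczyszyn and Kwa\'snicki~\cite{jk15} found two-sided estimates of $\pr(\tau_x > t)$ for a class of symmetric processes with completely monotone jumps, and conjectured that a weak scaling condition is enough. Grzywny and Ryznar~\cite{gr17} confirmed this for symmetric processes, and non-symmetric ones are treated in~\cite{glm21}. In the symmetric case these results say that a point at a small distance $r$ is avoided for a unit of time with probability of order $1 / (r \Psi(1/r))$. We will see that the same function governs the exceptional levels.

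For all levels at once, a complete picture is available for Brownian motion. By Ray's theorem~\cite{r63}, its local time is positive throughout the interior of the range, and so the only isolated points of level sets are local extrema. This contains the theorem of Dvoretzky, Erd\H{o}s and Kakutani~\cite{dek61} that there are no points of increase. Perkins~\cite{p81} identified the local time with a Hausdorff measure on all level sets.

For jump processes, the closest earlier result is that of Barlow, Perkins and Taylor~\cite{bpt86}, who extended Perkins' theorem to a class which includes strictly stable processes of index $\alpha > 1$. Related uniform dimension theorems are proved in~\cite{pxy20,sxy18}. At a level where the local time vanishes, the theorem of~\cite{bpt86} only says that a certain Hausdorff measure of the level set is zero. Such a set could be finite, countably infinite, or a Cantor set of small dimension. Points of increase, which give one kind of isolated visits, were studied by Bertoin~\cite{b91} and Doney~\cite{d96}. We know of no description of the exceptional level sets for processes with two-sided jumps, even for symmetric stable ones.

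Our only assumption is the \emph{weak lower scaling condition}: for some $\alpha \in (1, 2]$ and $c > 0$,
\begin{equation}
\label{eq:wlsc}
 \re \Psi(\xi_2) \ge c \, (\xi_2 / \xi_1)^\alpha \re \Psi(\xi_1) > 0 \qquad \text{for } \xi_2 \ge \xi_1 \ge 1 .
\end{equation}
This is the condition proposed in~\cite{jk15}, required at infinity only. No symmetry, upper scaling or regularity of $\nu$ is assumed, and the drift and the Gaussian component are arbitrary. Under~\eqref{eq:wlsc}, $X$ has an occupation density $L_t^x$, the \emph{local time}, which is jointly continuous in $t$ and $x$; see~\cite{ba88,gk72}.

Our first result is an integral test.

\begin{theorem}
\label{th:test}
Suppose that~\eqref{eq:wlsc} holds, let $k \ge 2$, and consider the condition
\begin{equation}
\label{eq:test}
 \int_1^\infty \frac{(\re \Psi(\xi))^k}{\xi^{k+2}} \, d\xi < \infty .
\end{equation}
\begin{enumerate}[label={\rm (\alph*)}]
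\item If~\eqref{eq:test} holds, then for every $t > 0$, with positive probability some point is visited exactly $k$ times during $(0, t)$. Almost surely, every open time interval has an open subinterval during which some point is visited exactly $k$ times.
\item If~\eqref{eq:test} fails, then almost surely no point is visited exactly $k$ times during any open time interval.
\end{enumerate}
\end{theorem}

Let $N$ be the largest $k \ge 2$ which satisfies~\eqref{eq:test}, and let $N = 1$ if there is none. Since $\re \Psi(\xi) \ge c \xi^\alpha$ for $\xi \ge 1$, the number $N$ is finite, and for $k \ge 2$ condition~\eqref{eq:test} is equivalent to $k \le N$. The second result describes every level set.

\begin{theorem}
\label{th:structure}
Suppose that~\eqref{eq:wlsc} holds. Almost surely, for all $x \in \R$,
\[
 \overline{\lev_x} = \supp (dL^x) \cup F_x ,
\]
where $F_x$ is the set of isolated points of $\lev_x$, and $F_x$ has at most $N$ elements. Almost surely, $F_x$ has exactly $N$ elements for some $x$.
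\end{theorem}

Thus $N + 1$ visits, anywhere and in any open time interval, force the local time to increase.

\begin{corollary}
\label{cor:dichotomy}
Suppose that~\eqref{eq:wlsc} holds. Almost surely, for all $x \in \R$ and all open time intervals $J$, either $dL^x(J) > 0$ or $\lev_x \cap J$ has at most $N$ elements. The cardinalities of the sets $\lev_x \cap J$ are precisely $0, 1, \ldots, N$ and that of the continuum.
\end{corollary}

The size of the exceptional set is determined by the upper index
\[
 \beta = \limsup_{\xi \to \infty} \frac{\log \re \Psi(\xi)}{\log \xi} \in [\alpha, 2] .
\]

\begin{theorem}
\label{th:dim}
Suppose that~\eqref{eq:wlsc} holds, $1 \le k \le N$ and $t > 0$. Almost surely, the set of those $x$ for which $\lev_x$ has at least $k$ isolated points in $(0, t)$ has Hausdorff dimension $1 - k (\beta - 1)$.
\end{theorem}

\begin{example}
Let $X$ be strictly stable of index $\alpha \in (1, 2)$, with any skewness. Then $\beta = \alpha$, and $N$ is the largest integer strictly less than $1 / (\alpha - 1)$. Points visited exactly twice exist if and only if $\alpha < \tfrac{3}{2}$, points visited exactly three times if and only if $\alpha < \tfrac{4}{3}$, and so on. By~\cite{bpt86}, almost surely, for all $x$ and $t$, the Hausdorff measure of $\lev_x \cap [0, t]$ with gauge $h^{1 - 1/\alpha} (\log \log \frac{1}{h})^{1/\alpha}$ is a fixed multiple of $L_t^x$. Hence every set $\lev_x \cap (0, t)$ either has at most $N$ points or has positive and finite measure for this gauge. No intermediate size occurs at any level.
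\end{example}

\begin{example}
The relativistic and mixed stable processes of~\cite{jk15}, with $\Psi(\xi) = (1 + |\xi|^{\gamma})^{\alpha/\gamma} - 1$ for $\alpha < \gamma \le 2$ and $\Psi(\xi) = |\xi|^\alpha + |\xi|^{\gamma}$ for $0 < \gamma < \alpha$, have the same $N$ as the $\alpha$-stable process. Every process with a Gaussian component has $N = 1$.
\end{example}

\begin{example}
Let $k \ge 2$, and let $\re \Psi(\xi)$ be comparable with $\xi^{1 + 1/k} (\log \xi)^{-\gamma}$ for large $\xi$. Points visited exactly $k$ times exist if and only if $\gamma > 1/k$, and in that case they form a set of Hausdorff dimension zero.
\end{example}

We now outline the proofs. Call a level \emph{thin} for a path if it lies in the closure of the range and has zero local time. In terms of $v(r) \asymp 1 / (r \re \Psi(1/r))$, condition~\eqref{eq:test} says that $v^{-k}$ is integrable near $0$. Section~\ref{sec:pre} contains hitting estimates, mostly of a standard kind. In Section~\ref{sec:exist} we show that integrability of $v^{-k}$ is sufficient, by a second moment argument for a size-biased measure in the manner of Kahane and Peyri\`ere~\cite{kp76}.

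The main difficulty is necessity. A first moment estimate does not decide the critical cases, and the local time is in general not a Markov process in the space variable. Instead, we count the intervals of length of order $M^{-j}$ which contain a common thin level of $k$ independent paths, and prove a quadratic inequality for the mean number $n_j$ of such intervals. Summing the resulting bounds for $1/n_{j-1} - 1/n_{j+1}$ is the classical device for critical branching processes and for percolation on trees; see~\cite{l92}.

The quadratic inequality requires joining two paths, each with a thin level, into one path with two thin levels. This is not always possible, because $X$ may be unable to jump over a small interval in the required direction. In Section~\ref{sec:thin} we show that thin levels which are \emph{crossed} in a suitable direction can be joined, and we estimate the remaining ones. For $k \ge 2$ the latter turn out to be negligible on enough scales. The main theorems are proved in Section~\ref{sec:proofs}.

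\section{Preliminaries}
\label{sec:pre}

The letters $c$ and $C$ stand for positive constants, which may change from line to line and, unless stated otherwise, depend only on the law of $X$ and on $k$. The symbol $\asymp$ means comparability up to such constants. We write $\pr_y$ for the law of $y + X$, and $\sigma_r$ for the first exit time from $(-r, r)$. All measures are completed.

We use two elementary properties of local times, both valid almost surely.
\begin{enumerate}[label={\rm (L\arabic*)}]
\item For all $x$, the measure $dL^x$ has no atoms and is carried by $\lev_x$.
\item If $t = 0$ or $t$ is a jump time, then $t \in \supp (dL^{X_t})$.
\end{enumerate}
Indeed, by continuity of the occupation density, $\supp (dL^x)$ is contained in the set $\{t : X_t = x \text{ or } X_{t-} = x\}$, which differs from $\lev_x$ by a countable set. Property (L2) follows from the strong Markov property, because $L^0_t > 0$ for all $t > 0$.

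It is convenient to modify the large jumps. Replace the restriction of $\nu$ to $\{|z| \ge 1\}$ by a multiple of $\delta_1$ or $\delta_{-1}$, chosen so that the new process has mean zero. We call it the \emph{normalised process}. It can be coupled with the original one so that the two agree up to an almost surely positive time. On paths of a given duration with no jumps of size at least $1$, their laws are proportional. The function $\re \Psi$ changes by a bounded term. It has no zeroes other than $0$, since otherwise it would be periodic. Thus~\eqref{eq:wlsc}, \eqref{eq:test} and $\beta$ are unaffected.

\emph{From now until Lemma~\ref{lem:transfer}, $X$ is the normalised process.} Define
\[
 \frac{1}{T(r)} = \frac{2a}{r^2} + \int \min\Bigl(1, \frac{z^2}{r^2}\Bigr) \nu(dz), \qquad v(r) = \frac{T(r)}{r} .
\]
For every L\'evy process, $\re \Psi(\xi) \le 2 / T(1/\xi)$, and the mean value of $\re \Psi$ over $(0, \xi)$ is at least $c / T(1/\xi)$. By~\eqref{eq:wlsc}, $\re \Psi(\xi) \asymp 1 / T(1/\xi)$ for $\xi \ge 1$. For $0 < \xi \le 1$ both sides are comparable with $\xi^2$. Consequently, for $0 < r \le R$,
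\begin{equation}
\label{eq:scale}
 c \Bigl(\frac{R}{r}\Bigr)^\alpha \le \frac{T(R)}{T(r)} \le \Bigl(\frac{R}{r}\Bigr)^2 , \qquad c \Bigl(\frac{R}{r}\Bigr)^{\alpha - 1} \le \frac{v(R)}{v(r)} \le \frac{R}{r} ,
\end{equation}
and~\eqref{eq:test} is equivalent to $\int_0^1 v(r)^{-k} dr < \infty$. Summation over dyadic shells gives the first of the estimates
\begin{equation}
\label{eq:tail}
 \int_{|z| \ge r} |z| \nu(dz) \le \frac{C r}{T(r)} , \qquad |\Psi(\xi)| \asymp \re \Psi(\xi) \asymp \frac{1}{T(1/|\xi|)} ,
\end{equation}
and the second one follows because $X$ has mean zero. For the same reason the drift term in Pruitt's estimates~\cite{p81b} can be omitted:
\begin{equation}
\label{eq:pruitt}
 \ex \sigma_r \asymp T(r), \qquad \pr(\sigma_r \le t) \le C t / T(r) .
\end{equation}

Let $e_r$ denote an independent exponential time with mean $T(r)$. By~\eqref{eq:scale} and~\eqref{eq:pruitt}, $\ex |X_{e_r}| \le C r$. For every stopping time $\eta$ and every $z$,
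\begin{equation}
\label{eq:convert}
 \ex_z (\eta \wedge \sigma_r) \le \ex_z (\eta \wedge e_r) + \pr_z(\eta > e_r) \sup_y \ex_y \sigma_r \le C T(r) \pr_z(\eta > e_r) .
\end{equation}
Put $u_r(x) = \ex L^x_{e_r}$ and $H_r(x) = 2 u_r(0) - u_r(x) - u_r(-x)$. Recall that $\pr(\tau_x < e_r) = u_r(x) / u_r(0)$, and that $L^0_{e_r}$ is exponentially distributed; see~\cite[Chapters~II and~V]{b96}. Estimates similar to the next lemma appear in~\cite{glm21,gr17}.

\begin{lemma}
\label{lem:hit}
We have $u_r(0) \asymp v(r)$ and $H_r(x) \le C v(|x|)$ for $x \ne 0$, while $H_r(x) \ge c v(|x|)$ for $0 < |x| \le 2r$. In particular,
\[
 \pr_x(\tau_0 > e_r) + \pr_{-x}(\tau_0 > e_r) \le C \, \frac{v(|x|)}{v(r)} ,
\]
and the two sides are comparable when $0 < |x| \le 2r$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tail}, $g(\xi) = \re (1 / T(r) + \Psi(\xi))^{-1}$ is comparable with $T(\min(r, 1/|\xi|))$. By Fourier inversion,
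\[
 u_r(0) = \frac{1}{2\pi} \int g(\xi) d\xi, \qquad H_r(x) = \frac{1}{\pi} \int (1 - \cos \xi x) g(\xi) d\xi .
\]
By~\eqref{eq:scale}, $\int_{1/s}^\infty T(1/\xi) d\xi \asymp v(s)$, and $\xi^2 x^2 T(1/|\xi|) \le T(|x|)$ when $|\xi x| \le 1$. This gives the first two claims. For the third one, integrate over $1 \le |\xi x| \le 2$ only. The sum of the two probabilities equals $H_r(x) / u_r(0)$.
\end{proof}

\begin{lemma}
\label{lem:travel}
There is $\kappa \in (0,1)$ such that, for $|x| \le \kappa r$, both $\pr(\tau_x < e_r)$ and $\pr(\tau_x < \sigma_r)$ are at least $\frac{3}{4}$. For all $y, y' \in \R$, each of the following events has $\pr_y$-probability at least $(\frac{3}{4})^{1 + |y - y'| / (\kappa r)}$: hitting $y'$ before $e_r$; hitting $y'$ before leaving the $r$-neighbourhood of the segment with endpoints $y$ and $y'$.
\end{lemma}

\begin{proof}
The first probability is estimated by Lemma~\ref{lem:hit} and~\eqref{eq:scale}. Next,
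\[
 \pr(\tau_x \ge \sigma_r) \le \pr(\tau_x \ge e_{\eps r}) + \pr(\sigma_r \le e_{\eps r}) \le C \, \frac{v(|x|)}{v(\eps r)} + C \, \frac{T(\eps r)}{T(r)} .
\]
Choose first $\eps$, and then $\kappa$. The last statement follows by visiting in turn a chain of points spaced at most $\kappa r$ apart.
\end{proof}

The interval $[-\rho, \rho]$ contains no thin levels after the time
\[
 \zeta_\rho = \inf \{ t : L_t^x > 0 \text{ for all } x \in [-\rho, \rho] \} .
\]

\begin{lemma}
\label{lem:cover}
There is a constant $K_0$ such that $\pr(\zeta_\rho \le e_{K_0 \rho}) \ge \frac{1}{2}$ for all $\rho > 0$. Furthermore, for $\rho \le r$ and $z \in \R$,
\[
 \ex_z (\zeta_\rho \wedge \sigma_r) \le C r v(\rho) (1 + |z| / \rho) .
\]
\end{lemma}

\begin{proof}
Write $u = u_r$ and $L^x = L^x_{e_r}$. For $x \ne y$ let
\[
 G = \begin{pmatrix} u(0) & u(y - x) \\ u(x - y) & u(0) \end{pmatrix}, \qquad D = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} .
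\]
The matrix $GD$ has trace zero, so $(GD)^2$ is $\det G$ times the identity. Also, $\det G \le u(0) H_r(x - y)$. By Kac's moment formula (see~\cite[Section~3.3]{mr06}),
\[
 \ex (L^x - L^y)^{2n} = (2n)! \, (u(x), u(y)) D (GD)^{2n - 1} \tbinom{1}{1} \le (2n)! \, (u(0) H_r(x - y))^n .
\]
For $x, y \in [-r, r]$ this is at most $C(n) v(r)^{2n} (|x - y| / r)^{n (\alpha - 1)}$. Take $n > 1 / (\alpha - 1)$. Kolmogorov's criterion provides $\gamma > 0$ such that
\[
 \ex \sup_{|x| \le \eps r} |L^x - L^0| \le C \eps^\gamma v(r), \qquad 0 < \eps \le 1 .
\]
Since $L^0$ is exponential with mean comparable with $v(r)$, the first claim follows, with $K_0 = 1/\eps$ and $\eps$ small.

Let $\ph(z) = \pr_z(\zeta_\rho > e_r)$. By the strong Markov property and Lemma~\ref{lem:hit},
\begin{equation}
\label{eq:phi}
 \ph(z) \le \pr_z(\tau_0 > e_r) + \ph(0) \le C \, \frac{v(\rho)}{v(r)} \Bigl(1 + \frac{|z|}{\rho}\Bigr) + \ph(0) .
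\end{equation}
Restart the process at an independent time $e' = e_{K_0 \rho}$. By~\eqref{eq:phi} and $\ex |X_{e'}| \le C \rho$,
\[
 \ph(0) \le \pr(e_r \le e') + \ex (\ph(X_{e'}); \zeta_\rho > e') \le C \, \frac{T(\rho)}{T(r)} + C \, \frac{v(\rho)}{v(r)} + \frac{\ph(0)}{2} .
\]
Thus $\ph(0) \le C v(\rho) / v(r)$, and it remains to use~\eqref{eq:phi} and~\eqref{eq:convert}.
\end{proof}

Let $\overline{X}$ and $\underline{X}$ be the running supremum and infimum, and put
\[
 q(\rho, r) = \pr(\overline{X}_{e_r} \le \rho) .
\]
The strong Markov property at first passage times shows that $q$ is subadditive in $\rho$. The next lemma applies when $X$ is not essentially Gaussian between the scales $\rho$ and $r$. It selects a direction in which $X$ can jump, while staying on that side of a level is unlikely.

\begin{lemma}
\label{lem:direction}
There are $\delta > 0$ and a positive integer $K$ with the following property. If $10 \rho \le r$ and $v(\rho) / v(r) > 200 \rho / r$, then, possibly after replacing $X$ by $-X$,
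\begin{equation}
\label{eq:down}
 \nu([-K r, -10 \rho]) \ge \delta / T(r)
\end{equation}
and $q(\rho, r) \le C \sqrt{T(\rho) / T(r)}$.
\end{lemma}

\begin{proof}
Write $e = e_r$ and $q = q(\rho, r)$, and let $\hat{q}$ be the same quantity for $-X$. By the Wiener--Hopf factorisation~\cite[Theorem~VI.5]{b96}, $\overline{X}_e - X_e$ is independent of $\overline{X}_e$ and distributed as $-\underline{X}_e$. Hence
\[
 q \hat{q} \le \pr(\overline{X}_e \le \rho, \, |X_e| \le \rho) \le \frac{1}{T(r)} \, \ex \int_0^{\tau_{2\rho}} \ind_{\{|X_t| \le \rho\}} dt .
\]
Starting from any point of $[-\rho, \rho]$, the process hits $2 \rho$ before $\sigma_{3 \rho}$ with probability at least $c$, by Lemma~\ref{lem:travel}. Each such attempt has mean duration at most $C T(\rho)$. Therefore
\begin{equation}
\label{eq:qq}
 q \hat{q} \le C T(\rho) / T(r) .
\end{equation}

By Lemma~\ref{lem:travel}, $\pr(\tau_{\pm r} < e) \ge c_0 > 0$. Let $\delta = \min(\frac{1}{6}, \frac{c_0}{4})$, and choose $K$ so that $\nu(\{|z| > K r\}) \le 1 / T(K r) \le \delta / T(r)$ for all $r$. If~\eqref{eq:down} failed for both $X$ and $-X$, we would have
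\[
 \frac{1}{T(r)} \le \frac{(10 \rho / r)^2}{T(10 \rho)} + \nu(\{|z| \ge 10 \rho\}) \le \frac{100 (\rho / r)^2}{T(\rho)} + \frac{1}{2 T(r)} ,
\]
contrary to the assumption. If~\eqref{eq:down} holds for both, we choose the sign so that $q \le \hat{q}$ and use~\eqref{eq:qq}.

It remains to consider the case when~\eqref{eq:down} holds for $X$ but not for $-X$. Then a jump of size in $[10 \rho, \infty)$ occurs before $e$ with probability at most $2 \delta \le c_0 / 2$. Hence, for each $x \in [0, r)$, with probability at least $c_0 / 2$ the first passage above $x$ occurs before $e$ and lands in $[x, x + 10 \rho)$. It follows that
\[
 \pr\bigl(\overline{X}_e \in [x, x + 11 \rho)\bigr) \ge c_0 q / 2 .
\]
Summation over the multiples $x$ of $11 \rho$ in $[0, r)$ gives $q \le C \rho / r$, and $\rho / r \le \sqrt{T(\rho) / T(r)}$ by~\eqref{eq:scale}.
\end{proof}

\section{Construction of exceptional levels}
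\label{sec:exist}

Let $S_0 = 0$, and let $S_1 < S_2 < \ldots$ be the points of an independent Poisson process of intensity $1 / T(r)$.

\begin{proposition}
\label{prop:exist}
Suppose that $k \ge 1$, $s \in [0, 1)$ and $\int_0^1 x^{-s} v(x)^{-k} dx < \infty$. For $r \le \frac{1}{2}$, with probability at least $c r$ the set of points visited exactly $k$ times during $(0, S_k)$ is non-empty and has Hausdorff dimension at least $s$.
\end{proposition}

\begin{proof}
Let $\omega$ consist of the $k$ segments of the path over the intervals $[S_{i-1}, S_i]$, together with their durations. With the Skorokhod topology on each stopped segment, $\omega$ is an element of a Polish space. Let $P$ be its law. Write $u = u_r$ and $H = H_r$. For $0 < \eps \le u(0)$ put
\[
 \ell_i^x = L^x_{S_i} - L^x_{S_{i-1}}, \qquad w_\eps = 1 - e^{-\eps / u(0)}, \qquad D_\eps(x) = w_\eps^{-k} \prod_{i=1}^k \ind_{\{0 < \ell_i^x < \eps\}} .
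\]

\emph{Step 1.} Fix $x \ne 0$. Almost surely no jump starts or ends at $x$. By excursion theory~\cite[Chapter~IV]{b96}, a segment which hits $x$ splits into three independent parts: before the first visit, between the first and the last visit, and after the last visit. The local time $\ell_i^x$ is exponential with mean $u(0)$ and depends on the middle part only. Given $\ell_i^x = \ell$, the middle part is built from the excursions which contain no Poisson point, run up to local time $\ell$. Its duration and oscillation thus tend to zero in probability as $\ell \to 0$. The starting point of the next segment depends on the last part only.

It follows that the total mass of the measure $D_\eps(x) P$ is the probability $\pi(x)$ that all $k$ segments hit $x$. As $\eps \to 0$, this measure converges weakly to the measure $Q_x$ obtained by deleting the middle parts. Under $Q_x$, the point $x$ is visited exactly $k$ times during $(0, S_k)$. By Lemma~\ref{lem:travel} and $\ex |X_{e_r}| \le C r$, we have $\pi(x) \ge c$ for $|x| \le r$.

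\emph{Step 2.} Let $x \ne y$. Under $\pr_x$, the local time at $x$ at time $\tau_y \wedge e_r$ is exponential with mean
\[
 u(0) - \frac{u(y - x) u(x - y)}{u(0)} \ge \frac{H(x - y)}{2} .
\]
Apply the strong Markov property at the hitting times of $x$ and $y$, in the order in which they occur. We find that, whatever the starting point of the $i$-th segment, the probability that both $\ell_i^x$ and $\ell_i^y$ lie in $(0, \eps)$ is at most $2 \eps w_\eps / H(x - y)$. Since $\eps \le 2 u(0) w_\eps$, Lemma~\ref{lem:hit} gives
\begin{equation}
\label{eq:second}
 \ex (D_\eps(x) D_\eps(y)) \le C \, \frac{v(r)^k}{v(|x - y|)^k} , \qquad x, y \in [-r, r] .
\end{equation}

\emph{Step 3.} Define $\mm_\eps(dx) = \ind_{[-r,r]}(x) D_\eps(x) dx$ and $Q(dx, d\omega) = \ind_{[-r,r]}(x) dx \, Q_x(d\omega)$. For bounded continuous functions $f$ and $F$, Step~1 implies that
\[
 \Bigl| \int f(x) F(\omega) dQ \Bigr| = \lim_{\eps \to 0} |\ex (F \mm_\eps(f))| \le \|F\|_{L^2(P)} \liminf_{\eps \to 0} \|\mm_\eps(f)\|_{L^2(P)} .
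\]
By~\eqref{eq:second}, $\ex (\mm_\eps(\R))^2 \le C r$. Taking $f = 1$, we see that the $\omega$-marginal of $Q$ is absolutely continuous with respect to $P$. Thus $Q(dx, d\omega) = \mm_\omega(dx) P(d\omega)$ for a random measure $\mm$, and
\begin{equation}
\label{eq:lsc}
 \ex |\mm(f)|^2 \le \liminf_{\eps \to 0} \ex |\mm_\eps(f)|^2 .
\end{equation}
Almost surely, $\mm$ is carried by the points visited exactly $k$ times during $(0, S_k)$. Since $\ex \mm(\R) \ge c r$ and $\ex (\mm(\R))^2 \le C r$, we have $\pr(\mm \ne 0) \ge c r$.

If $s > 0$, the energy $\iint |x - y|^{-s} \mm(dx) \mm(dy)$ is a constant multiple of $\int |\hat{\mm}(\xi)|^2 |\xi|^{s-1} d\xi$. Its mean is finite by~\eqref{eq:lsc}, Fatou's lemma and~\eqref{eq:second}. Frostman's theorem completes the proof.
\end{proof}

\section{Estimates of thin levels}
\label{sec:thin}

For a path of finite duration $t$, let
\[
 Z = Z_t = \{ x \in \overline{X([0, t])} : L_t^x = 0 \}
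\]
be the compact set of its thin levels. A thin level is thin for every sub-path whose closed range contains it. It remains thin when the path is extended, at either end, by pieces which stay at a positive distance from it.

We consider paths confined to $(-r, r)$, with free starting point and free duration. They are described by the measure $\mu_r$ given by
\[
 \int F d\mu_r = \frac{1}{r^2} \int_{-r}^r \ex_y \Bigl( \int_0^{\sigma_r} F\bigl((X_s)_{s \le t}\bigr) dt \Bigr) dy .
\]
Its total mass is at most $C v(r)$. For compact $A$ we write $\Lambda_r(A) = \mu_r(Z \cap A \ne \nil)$.

Given $\rho > 0$, a level $x \in Z \cap [-\rho, \rho]$ is said to be \emph{crossed} if $x \in \overline{X([s_1, s_2])}$ for some $s_1 < s_2 \le t$ with $X_{s_1} < -2 \rho$ and $X_{s_2} > 2 \rho$. The set of crossed levels is denoted by $Z^\uparrow$. Since the path is c\`adl\`ag, one pair $s_1, s_2$ serves for all of them, so $Z^\uparrow$ is compact.

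\begin{lemma}
\label{lem:descent}
If $r \ge 10 \rho$ and $A \sub [-\rho, \rho]$ is compact, then
\begin{align}
\label{eq:descent}
 \Lambda_r(A) & \le C \Lambda_{10 \rho}(A) , \\
\label{eq:bad}
 \mu_r\bigl((Z \setminus Z^\uparrow) \cap A \ne \nil\bigr) & \le C \Bigl( \frac{\rho}{r} + q(\rho, r) \, \frac{v(r)}{v(\rho)} \Bigr) \Lambda_{10 \rho}(A) .
\end{align}
\end{lemma}

\begin{proof}
Write $\Lambda = \Lambda_{10 \rho}(A)$, $q = q(\rho, r)$ and $\sigma = \sigma_{4 \rho}$, and let $\chi_t$ be the indicator of $\{Z_t \cap A \ne \nil\}$.

\emph{Step 1.} We claim that
\begin{equation}
\label{eq:local}
 \int_{-2\rho}^{2\rho} \ex_y \Bigl( \int_0^\sigma \chi_t dt \Bigr) dy \le C \rho^2 \Lambda, \qquad \int_{-2\rho}^{2\rho} \ex_y \Bigl( \chi_\sigma \Bigl(1 + \frac{|X_\sigma|}{\rho}\Bigr) \Bigr) dy \le \frac{C \rho^2}{T(\rho)} \, \Lambda .
\end{equation}
The first estimate is immediate from the definition of $\Lambda$. For the second one, suppose first that $|X_\sigma| \le 8 \rho$. Until the process moves by $\rho$ from $X_\sigma$, it stays in $(-10 \rho, 10 \rho)$ and $\chi_t = \chi_\sigma$. By~\eqref{eq:pruitt},
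\[
 c T(\rho) \ex_y (\chi_\sigma; |X_\sigma| \le 8 \rho) \le \ex_y \int_0^{\sigma_{10 \rho}} \chi_t dt .
\]
If $|X_\sigma| > 8 \rho$, then the exit occurs by a jump $z$ with $|z| > 4 \rho$ and $|X_\sigma| \le 2 |z|$, and $\chi_\sigma$ is determined by the path before this jump. By the compensation formula and~\eqref{eq:tail}, this case contributes at most
\[
 \ex_y \Bigl( \int_0^\sigma \chi_t dt \Bigr) \int_{|z| > 4 \rho} \frac{3 |z|}{\rho} \, \nu(dz) \le \frac{C}{T(\rho)} \, \ex_y \int_0^\sigma \chi_t dt .
\]
Integration in $y$ proves~\eqref{eq:local}.

\emph{Step 2.} Let $\theta_0 = 0$ and $\theta_{n+1} = \inf \{ t > \theta_n : |X_t - X_{\theta_n}| \ge \rho \}$. Let $B_n$ be the event that the oscillation of $X$ on $[0, \theta_n]$ is less than $2r$, and that $L_{\theta_n}^z = 0$ for some $z$ with $|z - X_{\theta_n}| \le \rho$. This event depends only on the increments of $X$ up to time $\theta_n$. We claim that
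\begin{equation}
\label{eq:blocks}
 \sum_{n \ge 0} \pr(B_n) \le C r / \rho .
\end{equation}
By~\eqref{eq:pruitt}, $\pr(\theta_1 \le e_{2 K_0 \rho}) \le 1 - c$. Hence there is a constant $n_*$ such that $\pr(\theta_{n_*} \le e_{2 K_0 \rho}) \le \frac{1}{4}$, and by Lemma~\ref{lem:cover}, $\pr(\zeta_{2 \rho} < \theta_{n_*}) \ge \frac{1}{4}$.

Let $I$ be an interval of length $\rho$. Whenever $X_{\theta_n} \in I$, with conditional probability at least $\frac{1}{4}$ the local time at $\theta_{n + n_*}$ is positive on the closed $\rho$-neighbourhood of $I$. After that, $B_m \cap \{X_{\theta_m} \in I\}$ can no longer occur. Thus $\sum_n \pr(B_n, X_{\theta_n} \in I) \le 4 n_*$. On $B_n$ we have $|X_{\theta_n}| < 2r$, and~\eqref{eq:blocks} follows.

\emph{Step 3.} Consider a path of duration $t < \sigma_r$ with a thin level $x \in A$. For some $n$ with $\theta_n \le t$, the level $x$ lies in the closure of $X([\theta_n, \theta_{n+1}) \cap [0, t])$. Then $|X_{\theta_n}| \le 2 \rho$ and $B_n$ occurs. Let $\sigma'$ be the first exit from $(-4 \rho, 4 \rho)$ after $\theta_n$, so that $\sigma' \ge \theta_{n+1}$. The level $x$ is thin for the sub-path over $[\theta_n, \sigma' \wedge t]$. If $t \ge \sigma'$, then $t - \sigma'$ does not exceed the time $\zeta_\rho \wedge \sigma_r$ for the process restarted at $\sigma'$.

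When $X_0$ is distributed according to Lebesgue measure on $\R$, so is $X_{\theta_n}$, independently of the increments. Therefore
\begin{equation}
\label{eq:master}
 r^2 \Lambda_r(A) \le \Bigl( \sum_{n \ge 0} \pr(B_n) \Bigr) \int_{-2\rho}^{2\rho} \ex_y \Bigl( \int_0^\sigma \chi_t dt + \chi_\sigma \ex_{X_\sigma} (\zeta_\rho \wedge \sigma_r) \Bigr) dy .
\end{equation}
By~\eqref{eq:local} and Lemma~\ref{lem:cover}, the integral is at most $C r \rho \Lambda$. Together with~\eqref{eq:blocks}, this proves~\eqref{eq:descent}.

\emph{Step 4.} If the level $x$ in Step~3 is not crossed, then one of the following holds:
\begin{enumerate}[label={\rm (\roman*)}]
\item $t < \sigma'$;
\item $t \ge \sigma'$ and $X \le 2 \rho$ on $[\sigma', t]$;
\item $X \ge -2 \rho$ on $[0, \theta_n]$.
\end{enumerate}
In case (i) only the first term of the integrand in~\eqref{eq:master} is present, so the contribution is at most $C r \rho \Lambda$.

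In case (ii) we may replace $\zeta_\rho$ by the first passage time $\eta$ above $2 \rho$. By~\eqref{eq:convert} and subadditivity of $q$, we have $\ex_z (\eta \wedge \sigma_r) \le C T(r) q (1 + |z| / \rho)$. The contribution is thus at most $C r \rho q \Lambda T(r) / T(\rho)$.

In case (iii) we may replace $B_n$ by the event $B_n'$ that the oscillation on $[0, \theta_n]$ is less than $2r$ and $X_{\theta_n} - \underline{X}_{\theta_n} \le 4 \rho$. For the process started at $0$, on $B_n'$ we have $X_t - \underline{X}_t \le 5 \rho$ and $t < \sigma_{3r}$ for all $t \in [\theta_n, \theta_{n+1})$. Hence
\[
 c T(\rho) \sum_{n \ge 0} \pr(B_n') \le \ex \int_0^{\sigma_{3r}} \ind_{\{X_t - \underline{X}_t \le 5 \rho\}} dt .
\]
Cut the time axis at the Poisson points $S_i$. The mean number of pieces which begin before $\sigma_{3r}$ is $1 + \ex \sigma_{3r} / T(r) \le C$. Within each piece, the integrand only increases if the infimum is taken over that piece alone. Since $X_{e_r} - \underline{X}_{e_r}$ is distributed as $\overline{X}_{e_r}$, each piece contributes at most $T(r) q(5 \rho, r) \le 5 T(r) q$ on average. Thus $\sum_n \pr(B_n') \le C q T(r) / T(\rho)$, and the contribution of case (iii) is again at most $C r \rho q \Lambda T(r) / T(\rho)$.

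Division by $r^2$ gives~\eqref{eq:bad}.
\end{proof}

The next lemma joins two paths with crossed thin levels. The factor $1 / v(r)$ appears because the cost of arriving from a unit distance and escaping again is paid only once.

\begin{lemma}
\label{lem:join}
Suppose that $r \ge 10 \rho$ and that~\eqref{eq:down} holds, and let $d = (K + 2) r$. There are $c, r_* > 0$, which may depend on the ratio $r / \rho$, such that for $r < r_*$, $|x| \le \frac{1}{10}$ and compact $A, B \sub [-\rho, \rho]$,
\[
 \mu_1\bigl(Z \cap (x + A) \ne \nil, \, Z \cap (x + d + B) \ne \nil\bigr) \ge \frac{c}{v(r)} \, \mu_r(Z^\uparrow \cap A \ne \nil) \, \mu_r(Z^\uparrow \cap B \ne \nil) .
\]
\end{lemma}

\begin{proof}
By translation, it suffices to prove this with $x = 0$ and with $\mu_{1/2}$ in place of $\mu_1$. Let $R = 2d$. We describe four kinds of pieces, and then concatenate them.

\emph{Crossings.} Let $\eta_A = \inf \{ t : X_t > 2 \rho, \, Z_t \cap A \ne \nil \}$. By right continuity, at time $\eta_A$ we have $X \ge 2 \rho$ and $Z \cap A \ne \nil$. Put
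\[
 p_A = \sup \{ \pr_y(\eta_A < \sigma_r) : -r < y \le -2 \rho \} ,
\]
and choose $y_A$ at which at least half of the supremum is attained. Apply the strong Markov property at the first entrance to $(-\infty, -2 \rho]$, and then at the time $\eta_A$ of the restarted process. The remaining time in $(-r, r)$ has mean at most $C T(r)$, so
\begin{equation}
\label{eq:pa}
 \mu_r(Z^\uparrow \cap A \ne \nil) \le C v(r) p_A .
\end{equation}

\emph{Arrival.} Let $g(y)$ be the $\pr_y$-probability that the first entrance to $[-8R, 8R]$ takes place in $[-2R, 2R]$. This cannot happen for both of the paths $y + X$ and $y + 5R + X$. Indeed, when one of them is in $[-2R, 2R]$, the other is in $[-8R, 8R] \setminus [-2R, 2R]$. Thus $g(y) + g(y + 5R) \le 1$. With $\kappa' = \kappa / 4$, we get $\int_{-\kappa'}^{\kappa'} g(y) dy \le \kappa' + \frac{5}{2} R$. On the other hand, $\pr_y(\tau_0 < \sigma_{1/2}) \ge \frac{3}{4}$ for $|y| \le \kappa'$, by Lemma~\ref{lem:travel}. Hence, for small $r$,
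\begin{equation}
\label{eq:arrive}
 \int_{-1/2}^{1/2} \pr_y\bigl(\text{$X$ enters $[-8R, 8R]$ before $\sigma_{1/2}$, outside $[-2R, 2R]$}\bigr) dy \ge \frac{\kappa'}{4} .
\end{equation}

\emph{Escape.} Let $\tau$ be the hitting time of $[-R, R]$, and let $\eta = \tau \wedge \sigma_{1/2}$. By Lemma~\ref{lem:hit},
\[
 \pr_z(\tau > e_1) \ge \pr_z(\tau_0 > e_1) - C v(R) .
\]
By the lower bound in that lemma and~\eqref{eq:scale}, there is a constant $K_1 \ge 8$ such that, for small $r$, one of the points $z = \pm K_1 R$ satisfies $\pr_z(\tau > e_1) \ge c v(R)$. Since $X$ has mean zero and finite variance, $\ex_z X_\eta^2 = z^2 + C \ex_z \eta$. Therefore
\[
 c v(R) \le \pr_z(\eta > e_1) + \pr_z(|X_\eta| \ge \tfrac{1}{2}) \le C \ex_z \eta + 4 z^2 .
\]
By~\eqref{eq:scale}, $v(R) \ge c R$, so the term $4 z^2$ is negligible. For small $r$ we obtain
\begin{equation}
\label{eq:escape}
 \ex_z \eta \ge c v(r) .
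\end{equation}

\emph{Transfers.} Let $U$ be the interval $[-K_1 R, K_1 R]$ with $(-2 \rho, 2 \rho)$ and $(d - 2 \rho, d + 2 \rho)$ removed. It has three components. Suppose that $y, y' \in U$, and that $y'$ lies in the component of $y$ or to the left of it. We claim that with $\pr_y$-probability at least $c$ the process reaches $y'$ while staying within distance $\rho / 2$ of $U$.

Within one component this follows from Lemma~\ref{lem:travel}. To pass to the next component on the left, first go to $3 \rho$ or $d + 3 \rho$. By the compensation formula, the probability that the next displacement by $\rho / 2$ is caused by a jump with size in $[-Kr, -10 \rho]$ equals $\nu([-Kr, -10\rho]) \ex \sigma_{\rho/2}$. By~\eqref{eq:down} and~\eqref{eq:pruitt}, this is at least $c$. The jump lands in $[-Kr, -6 \rho]$ or in $[2r, d - 6 \rho]$, respectively. The claim follows.

Now let the path perform the following steps in turn.
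\begin{enumerate}[label={\rm (\arabic*)}]
\item It arrives as in~\eqref{eq:arrive}, and transfers to $y_A$ in the left component of $U$.
\item It makes a crossing for $A$ inside $(-r, r)$, which ends in the middle component.
\item It transfers to $d + y_B$, and makes a crossing for $d + B$ inside $(d - r, d + r)$, which ends in the right component.
\item It transfers to $z$, and runs for any time less than $\eta$.
\end{enumerate}
Such a path stays in $(-\frac{1}{2}, \frac{1}{2})$. It keeps away from $A$ except during the first crossing, and from $d + B$ except during the second. Hence it has thin levels in both sets. By the strong Markov property, \eqref{eq:arrive} and~\eqref{eq:escape}, these paths have $\mu_{1/2}$-measure at least $c p_A p_B v(r)$. It remains to use~\eqref{eq:pa}.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

For a $k$-tuple of paths, let $Z^{(k)}$ be the intersection of their sets $Z$, and let $Z^{\uparrow (k)}$ be the intersection of their sets $Z^\uparrow$. Estimates from the previous section extend to $k$-tuples by replacing one path at a time. Indeed, when the other paths are fixed, the event that $Z^{(k)}$ meets a given compact interval has the form $\{Z \cap A \ne \nil\}$, with $A$ compact. The same applies to Lemma~\ref{lem:join}, where two sets $A$ and $B$ are determined by the other paths, and where a path with law $\mu_1$ is replaced by a pair with law $\mu_r \otimes \mu_r$.

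Let $M \ge 2$ be an integer, to be chosen later, and let $r_j = M^{-j}$. Divide $I_0 = [-\frac{1}{10}, \frac{1}{10}]$ into $M^j$ closed intervals of length $r_j / 5$, called the \emph{cells of generation $j$}. Define
\begin{align*}
 n_j & = \int \#\{\text{cells of generation $j$ which meet $Z^{(k)}$}\} \, d\mu_1^{\otimes k} , \\
 b_j & = \frac{1}{r_j} \, \mu_{r_j}^{\otimes k}\bigl(Z^{(k)} \cap r_j I_0 \ne \nil\bigr) , \qquad\qquad m_j = \frac{v(r_j)^k}{r_j} .
\end{align*}
The sequence $n_j$ is non-decreasing, and $n_0 = b_0$. None of these numbers changes when $X$ is replaced by $-X$.

Let $i \le j$, and split $r_i I_0$ into $M^{j-i}$ intervals of length $r_j / 5$. After a translation which centres one of them at $0$, the measure $\mu_{r_i}$ is dominated by $4 \mu_{2 r_i}$. Thus~\eqref{eq:descent}, applied to each of the $k$ paths with $r = 2 r_i$ and $\rho = r_j / 10$, yields the first two of the inequalities
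\begin{equation}
\label{eq:mono}
 b_i \le C_0 b_j \quad (i \le j), \qquad n_j \le C_0 b_j, \qquad b_j \le C_0 m_j .
\end{equation}
The third one follows from the bound for the total mass of $\mu_{r_j}$. These inequalities hold for every $k \ge 1$, and $C_0$ does not depend on $M$.

\begin{proposition}
\label{prop:extinct}
If $k \ge 2$ and $\int_0^1 v(r)^{-k} dr = \infty$, then $Z^{(k)} \cap I_0 = \nil$ almost everywhere with respect to $\mu_1^{\otimes k}$.
\end{proposition}

\begin{proof}
Suppose that $n_0 > 0$. We will show that $\sum_j 1 / m_j < \infty$, which by~\eqref{eq:scale} contradicts the assumption.

Let $b_j^* = \max_{i \le j} b_i$, so that $b_j \le b_j^* \le C_0 b_j$. We divide the indices $j \ge 0$ into three classes:
\begin{align*}
 \mathcal{J}_1 & = \{ j : b_{j+1}^* > 2 b_j^* \}, \\
 \mathcal{J}_2 & = \{ j \notin \mathcal{J}_1 : m_{j+1} \ge m_j / 2 \}, \\
 \mathcal{J}_3 & = \{ j \notin \mathcal{J}_1 : m_{j+1} < m_j / 2 \} .
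\end{align*}
Along $\mathcal{J}_1$ the numbers $b_j^*$ grow at least geometrically, and $1 / m_j \le C_0^2 / b_j^*$. Hence $\sum_{j \in \mathcal{J}_1} 1 / m_j < \infty$.

Let $j \in \mathcal{J}_2$, and put $r = 2 r_j$ and $\rho = r_{j+1} / 10$, so that $r / \rho = 20 M$. Until $M$ is fixed, constants do not depend on it. Since $m_{j+1} \ge m_j / 2$ and $k \ge 2$,
\[
 \frac{v(\rho)}{v(r)} \ge \frac{1}{20} \, \frac{v(r_{j+1})}{v(r_j)} \ge \frac{1}{20} \, (2M)^{-1/k} \ge c M^{-1/2} .
\]
For large $M$, Lemma~\ref{lem:direction} applies. After replacing $X$ by $-X$ if necessary, \eqref{eq:down} holds and
\[
 \frac{\rho}{r} + q(\rho, r) \, \frac{v(r)}{v(\rho)} \le \frac{\rho}{r} + C \sqrt{\frac{\rho \, v(r)}{r \, v(\rho)}} \le C M^{-1/4} .
\]
Let $g_j = \mu_r^{\otimes k}(Z^{\uparrow (k)} \ne \nil)$. A level in $Z^{(k)} \cap [-\rho, \rho]$ is either crossed by all $k$ paths or not crossed by one of them. In the latter case we apply~\eqref{eq:bad} to that path and~\eqref{eq:descent} to the others. Splitting $r_j I_0$ into $M$ intervals as in the proof of~\eqref{eq:mono}, we obtain
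\[
 b_j \le 4^k g_j / r_{j+1} + C M^{-1/4} b_{j+1} .
\]
Since $j \notin \mathcal{J}_1$, we have $b_{j+1} \le 2 C_0 b_j$. We now fix $M > 10 (K + 3)$ so large that all of the above holds and $C M^{-1/4} \le 1 / (4 C_0)$. From here on, constants may depend on $M$. We conclude that
\[
 g_j \ge c r_j b_{j+1} .
\]

Each cell of generation $j - 1$ contains two cells of generation $j + 1$ whose centres are at distance $d = (K + 2) r$. For large $j$, by Lemma~\ref{lem:join} applied to each of the $k$ paths, the $\mu_1^{\otimes k}$-measure of the event that $Z^{(k)}$ meets both of them is at least
\[
 c g_j^2 / v(r)^k \ge c r_j b_{j+1}^2 / m_j .
\]
Every cell of generation $j - 1$ which meets $Z^{(k)}$ contains at least one such cell of generation $j + 1$, and on the above event it contains at least two. Summation over the $M^{j-1}$ cells and~\eqref{eq:mono} give
\[
 n_{j+1} - n_{j-1} \ge \frac{c b_{j+1}^2}{m_j} \ge \frac{c n_{j+1}^2}{m_j}, \qquad \text{and hence} \qquad \frac{c}{m_j} \le \frac{1}{n_{j-1}} - \frac{1}{n_{j+1}} .
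\]
The right-hand sides are non-negative for all $j \ge 1$, and their sum is at most $2 / n_0$. Thus $\sum_{j \in \mathcal{J}_2} 1 / m_j < \infty$.

Let $\Sigma$ be the sum of $1 / m_j$ over $\mathcal{J}_1 \cup \mathcal{J}_2$. For $j \in \mathcal{J}_3$ we have $1 / m_j < 1 / (2 m_{j+1})$. Therefore, for every $l$,
\[
 \sum_{j \le l} \frac{1}{m_j} \le \Sigma + \frac{1}{2} \sum_{j \le l} \frac{1}{m_j} + \frac{1}{2 m_{l+1}} .
\]
By~\eqref{eq:mono}, $m_{l+1} \ge n_0 / C_0^2$. The partial sums are thus bounded, as claimed.
\end{proof}

We now pass from $k$ independent paths to a single path of the original process. Let $\haus^s$ be the $s$-dimensional Hausdorff measure, so that $\haus^0$ is the counting measure.

\begin{lemma}
\label{lem:transfer}
Let $k \ge 1$ and $s \ge 0$. Suppose that, for the normalised process, $\haus^s(Z^{(k)} \cap I_0) = 0$ almost everywhere with respect to $\mu_1^{\otimes k}$. Then, for the original process, almost surely
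\[
 \haus^s\bigl(\{ x : \lev_x \setminus \supp (dL^x) \text{ has at least $k$ elements} \}\bigr) = 0 .
\]
\end{lemma}

\begin{proof}
Consider $k$ independent paths with starting points $y_i$ and durations $t_i$. Translate the assumption by all multiples of $\frac{1}{10}$. We see that for almost all $(y_i)$ and $(t_i)$, almost surely $\haus^s(Z^{(k)}) = 0$ on the event that all $k$ paths have oscillation less than $\frac{1}{2}$. Such paths have no jumps of size at least $1$, so the same is true for the original process. Choose a countable dense set of vectors $(t_i) \in (0, \infty)^k$ for which this holds for almost all $(y_i)$.

Take such a vector, and positive rationals $s_i$ with $s_i + t_i < s_{i+1}$. Since $e^{-t \Psi}$ is integrable, $X_t$ has a density for every $t > 0$. Hence, given the increments of $X$ within the intervals $[s_i, s_i + t_i]$, the vector $(X_{s_1}, \ldots, X_{s_k})$ has a density. Thus, almost surely, for all of these countably many choices, if the $k$ sub-paths have oscillation less than $\frac{1}{2}$, then their common thin levels form an $\haus^s$-null set.

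Suppose that $x$ has $k$ visits outside $\supp (dL^x)$. By (L2), these are positive times at which $X$ is continuous. They can therefore be enclosed in intervals $[s_i, s_i + t_i]$ as above, on each of which $L^x$ is constant and the oscillation is less than $\frac{1}{2}$. So $x$ belongs to one of countably many $\haus^s$-null sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
\emph{Part (a).} Let $k$ and $s$ be as in Proposition~\ref{prop:exist}, let $t > 0$, and consider first the normalised process. Apply that proposition to each of the intervals $(S_{ik}, S_{(i+1)k})$ with $0 \le i < n = \lfloor t / (2 k T(r)) \rfloor$. These trials are independent. As $r \to 0$, we have $\pr(S_{nk} < t) \to 1$, and $n r \to \infty$ because $r / T(r) = 1 / v(r) \to \infty$. We conclude that:
\begin{quote}
$(*)$ Almost surely, for every $t > 0$ there is an open interval $J \sub (0, t)$ such that the set of points visited exactly $k$ times during $J$ is non-empty and has Hausdorff dimension at least $s$.
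\end{quote}
By the coupling described in Section~\ref{sec:pre}, $(*)$ holds also for the original process. With $s = 0$, stationarity of increments gives the second statement of (a).

Given $J$ and a point visited exactly $k$ times during $J$, we may shrink $J$ so that its endpoints are rational and are not visits to this point. By stationarity of increments, there are $t' < t$ and $\eps \in (0, \frac{1}{2})$ such that, with positive probability, some $x$ with $|x - X_{t'}| > \eps$ is visited exactly $k$ times during $(0, t')$. By the Markov property, it remains to check that $\pr(\sigma_\eps > t) > 0$. Since $\eps < \frac{1}{2}$, this may be done for the normalised process. By Lemma~\ref{lem:travel}, with positive probability it goes from $0$ to $\eps / 2$ and back without leaving $(-\eps, \eps)$. For some $h > 0$, with positive probability such a cycle takes longer than $h$, and it can be repeated any number of times.

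\emph{Part (b).} By Proposition~\ref{prop:extinct} and Lemma~\ref{lem:transfer} with $s = 0$, almost surely no level has $k$ visits outside the support of its local time. If $x$ is visited exactly $k$ times during an open interval $J$, then $dL^x(J) = 0$ by (L1), so all these visits lie outside $\supp (dL^x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure} and Corollary~\ref{cor:dichotomy}]
Apply Proposition~\ref{prop:extinct} and Lemma~\ref{lem:transfer} with $k = N + 1$ and $s = 0$. Almost surely, for all $x$, the set $F_x = \lev_x \setminus \supp (dL^x)$ has at most $N$ elements. Since the support is closed, these are isolated points of $\lev_x$. By (L1), every neighbourhood of a point of $\supp (dL^x)$ contains uncountably many visits to $x$. This proves the decomposition and identifies $F_x$ with the set of isolated points.

For $N \ge 2$ the bound is attained by Theorem~\ref{th:test}(a). Furthermore, $X$ has unbounded variation, so its supremum over $[0, 1]$ is almost surely attained at exactly one time, which lies in $(0, 1)$; see~\cite{m77} and~\cite[Chapter~VI]{b96}. This settles the case $N = 1$, and shows that the cardinality $1$ always occurs.

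Finally, if $dL^x(J) = 0$, then $\lev_x \cap J \sub F_x$. Otherwise $\lev_x \cap J$ carries a non-zero measure with no atoms, and so it has the cardinality of the continuum. The cardinalities $2, \ldots, N$ occur by Theorem~\ref{th:test}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dim}]
By~\eqref{eq:tail}, $\limsup_{r \to 0} \log v(r) / \log r = \beta - 1$. For $k \le N$ we have $k (\beta - 1) \le 1$. This is clear for $k = 1$. For $k \ge 2$, integrability of $v^{-k}$ and~\eqref{eq:scale} imply that $r / v(r)^k$ is bounded near $0$.

If $s > 1 - k (\beta - 1)$, then $\liminf_j m_j r_j^s = 0$. By Fatou's lemma and~\eqref{eq:mono},
\[
 \int \haus^s(Z^{(k)} \cap I_0) \, d\mu_1^{\otimes k} \le C \liminf_{j \to \infty} n_j r_j^s = 0 .
\]
Lemma~\ref{lem:transfer} and Theorem~\ref{th:structure} give the upper bound. If $0 \le s < 1 - k (\beta - 1)$, then $x^{-s} v(x)^{-k}$ is integrable near $0$, and the lower bound follows from $(*)$.
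\end{proof}

\begin{remark}
The restriction $k \ge 2$ in Theorem~\ref{th:test} cannot be dropped. For Brownian motion and $k = 1$ the integral in~\eqref{eq:test} diverges, and yet the maximum is visited once. In the proof, this restriction is used only to show that thin levels which are not crossed can be neglected.

Condition~\eqref{eq:wlsc} is used in an essential way in Lemma~\ref{lem:cover}. We do not know what the criterion is for L\'evy processes which hit points but satisfy no scaling condition.
\end{remark}

\begin{thebibliography}{00}

\bibitem{ba88}
M.~T.~Barlow,
\emph{Necessary and sufficient conditions for the continuity of local time of L\'evy processes}.
Ann. Probab. 16 (1988): 1389--1427.

\bibitem{bpt86}
M.~T.~Barlow, E.~A.~Perkins, S.~J.~Taylor,
\emph{Two uniform intrinsic constructions for the local time of a class of L\'evy processes}.
Illinois J. Math. 30(1) (1986): 19--65.

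\bibitem{b91}
J.~Bertoin,
\emph{Increase of a L\'evy process with no positive jumps}.
Stochastics Stochastics Rep. 37 (1991): 247--251.

\bibitem{b96}
J.~Bertoin,
\emph{L\'evy Processes}.
Cambridge University Press, Cambridge, 1996.

\bibitem{br71}
J.~Bretagnolle,
\emph{R\'esultats de Kesten sur les processus \`a accroissements ind\'ependants}.
In: \emph{S\'eminaire de Probabilit\'es V}, Lecture Notes in Math. 191: 21--36, Springer, Berlin, 1971.

\bibitem{d96}
R.~A.~Doney,
\emph{Increase of L\'evy processes}.
Ann. Probab. 24(2) (1996): 961--970.

\bibitem{dek61}
A.~Dvoretzky, P.~Erd\H{o}s, S.~Kakutani,
\emph{Nonincrease everywhere of the Brownian motion process}.
Proc. Fourth Berkeley Symp. Math. Statist. Probab., Vol.~II (1961): 103--116.

\bibitem{gk72}
R.~K.~Getoor, H.~Kesten,
\emph{Continuity of local times for Markov processes}.
Compositio Math. 24 (1972): 277--303.

\bibitem{glm21}
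T.~Grzywny, {\L}.~Le\.zaj, M.~Mi\'sta,
\emph{Hitting probabilities for L\'evy processes on the real line}.
ALEA Lat. Am. J. Probab. Math. Stat. 18 (2021), arXiv:1911.05149.

\bibitem{gr17}
T.~Grzywny, M.~Ryznar,
\emph{Hitting times of points and intervals for symmetric L\'evy processes}.
Potential Anal. 46 (2017): 739--777.

\bibitem{jk15}
T.~Juszczyszyn, M.~Kwa\'snicki,
\emph{Hitting times of points for symmetric L\'evy processes with completely monotone jumps}.
Electron. J. Probab. 20 (2015), arXiv:1403.3714.

\bibitem{kp76}
J.-P.~Kahane, J.~Peyri\`ere,
\emph{Sur certaines martingales de Benoit Mandelbrot}.
Adv. Math. 22 (1976): 131--145.

\bibitem{k69}
H.~Kesten,
\emph{Hitting probabilities of single points for processes with stationary independent increments}.
Mem. Amer. Math. Soc. 93, Providence, 1969.

\bibitem{l92}
R.~Lyons,
\emph{Random walks, capacity and percolation on trees}.
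Ann. Probab. 20 (1992): 2043--2088.

\bibitem{mr06}
M.~B.~Marcus, J.~Rosen,
\emph{Markov Processes, Gaussian Processes, and Local Times}.
Cambridge University Press, Cambridge, 2006.

\bibitem{m77}
P.~W.~Millar,
\emph{Zero-one laws and the minimum of a Markov process}.
Trans. Amer. Math. Soc. 226 (1977): 365--391.

\bibitem{pxy20}
H.~Park, Y.~Xiao, X.~Yang,
\emph{Uniform dimension results for the inverse images of symmetric L\'evy processes}.
J. Theoret. Probab. 33 (2020), arXiv:1903.10009.

\bibitem{p81}
E.~Perkins,
\emph{The exact Hausdorff measure of the level sets of Brownian motion}.
Z. Wahrscheinlichkeitstheorie Verw. Gebiete 58 (1981): 373--388.

\bibitem{p81b}
W.~E.~Pruitt,
\emph{The growth of random walks and L\'evy processes}.
Ann. Probab. 9 (1981): 948--956.

\bibitem{r63}
D.~Ray,
\emph{Sojourn times of diffusion processes}.
Illinois J. Math. 7 (1963): 615--630.

\bibitem{sxy18}
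R.~Song, Y.~Xiao, X.~Yang,
\emph{Uniform Hausdorff dimension result for the inverse images of stable L\'evy processes}.
Electron. Commun. Probab. 23 (2018), 75:1--10.

\end{thebibliography}

\end{document}
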